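\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\title{The local semicircle law at the edge for Gaussian $\beta$-ensembles via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wong's local semicircle law at the spectral edge for Gaussian $\beta$-ensembles. It applies to every $\beta>0$ and gives almost sure convergence on all scales $n^{-2/3}(\log n)^{2/3}\ll r_n\ll 1$, in particular on the scale $n^{-2/3+\epsilon}$. The only expectation to be estimated is an integral over one eigenvalue with the others held fixed. The rest follows from the maximum principle and Green's formula. No matrix model, path counting or loop equation is needed.
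\end{abstract}

\section{Introduction and Summary}

Wong \cite{W} showed that the Gaussian $\beta$-ensembles with $\beta\geq1$ obey the semicircle law in windows of length $n^{-2/3+\epsilon}$ at the spectral edge, following the work of Sinai and Soshnikov \cite{SS} on Wigner matrices. The purpose of this paper is to derive that theorem directly from the joint density, by an elementary argument.

\begin{defn}
For $\beta>0$, the Gaussian $\beta$-ensemble of size $n$ is the random vector $(\lambda_1,\dots,\lambda_n)\in\mathbb{R}^n$ whose density is proportional to
\begin{equation}\label{eqn:beta}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\exp\Big(-\frac{\beta}{4}\sum_{i=1}^n\lambda_i^2\Big).
\end{equation}
\end{defn}

We do not order the coordinates. We work with the rescaled eigenvalues $x_k=\lambda_k/(2\sqrt n)$, whose empirical distribution approaches the semicircle density
\[
\rho(x)=\frac2\pi\sqrt{1-x^2}\;\mathbf{1}_{[-1,1]}(x).
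\]
To look at the right edge on a scale $r_n>0$, write $x_k=1-r_n\theta_k$ and set
\[
\mu_n=\frac{1}{nr_n^{3/2}}\sum_{k=1}^n\delta_{\theta_k},
\qquad
d\mu(\theta)=\frac{2\sqrt2}{\pi}\sqrt{\theta}\;\mathbf{1}_{\{\theta>0\}}\,d\theta .
\]

\begin{thm}\label{thm:main}
Let $\beta>0$, and suppose that $r_n\to0$ and $nr_n^{3/2}/\log n\to\infty$. The last condition holds, for instance, if $r_n\geq cn^{-2/3+\epsilon}$ for some $c,\epsilon>0$. Then $\mu_n\to\mu$ vaguely, and weakly on every bounded interval. The convergence holds in probability, and with probability $1$ under any coupling of the ensembles of different sizes.
\end{thm}

\begin{rmk}
This contains the main theorem of \cite{W}. Two conventions there need a comment. First, the scale is written $r_n=O(n^{-2/3+\epsilon})$. What is meant, and required by the moment estimate of that paper, is $r_n\to0$ with $1/r_n=O(n^{2/3-\epsilon})$; Wong notes that the wider range of \cite{SS}, namely $n^{2/3}r_n\to\infty$, is not reached. Second, the divisor $2\sqrt{n\beta}$ in \cite{W} is the one for the tridiagonal matrix used there, whose eigenvalues are $\sqrt\beta\,\lambda_k$. It produces the same points $x_k$.
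\end{rmk}

Theorem \ref{thm:main} comes from an estimate that makes no distinction between the edge and the bulk. Here $\|\cdot\|_1$ is the norm of $L^1(\mathbb{R})$.

\begin{thm}\label{thm:stat}
For each $\beta>0$ there is a constant $C$ with the following property. Let $n\geq2$ and $t\geq0$. With probability at least $1-e^{-t}$, the inequality
\begin{equation}\label{eqn:stat}
\bigg|\sum_{k=1}^n f\Big(\frac{x_k-b}{r}\Big)-n\int f\Big(\frac{x-b}{r}\Big)\rho(x)\,dx\bigg|
\leq C(\log n+t)\big(\|f\|_1+\|f''\|_1\big)
\end{equation}
holds simultaneously for all $f\in C_c^2(\mathbb{R})$, all $b\in\mathbb{R}$ and all $r\geq 1/n$.
\end{thm}

At the edge the main term in (\ref{eqn:stat}) has order $nr^{3/2}$, so Theorem \ref{thm:main} follows by a change of variables and the Borel--Cantelli lemma. This is written out in the appendix. Section \ref{sec:back} discusses earlier proofs and the sources of our ideas. Section \ref{sec:proof} proves Theorem \ref{thm:stat} and uses nothing from Section \ref{sec:back}.

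\section{Gaussian Beta Ensembles}\label{sec:back}

The proof in \cite{W} starts from the tridiagonal model of Dumitriu and Edelman \cite{DE}. It evaluates traces of powers as high as $n^{2/3-\epsilon}$, which calls for estimates on the heights and occupation times of Dyck paths. The theorem also follows from the rigidity estimates that Bourgade, Erd\H{o}s and Yau \cite{BEY} later obtained by a multiscale analysis. The shortest earlier route that we know goes through the following result \cite[Theorem 1.1 and Remark 1.3]{BMP}, stated in our normalization.

\begin{thm}[Bourgade, Mody, Pain]\label{thm:bmp}
For $\beta>0$ there are $C,\eta_0>0$ such that, for all $n,q\geq1$ and $z=b+i\eta$ with $0<\eta\leq\eta_0$ and $|b|\leq1+\eta$,
\[
\mathbb{E}\bigg|\frac1n\sum_{k=1}^n\frac1{x_k-z}-\int\frac{\rho(x)\,dx}{x-z}\bigg|^q\leq\frac{(Cq)^{q/2}}{(n\eta)^q}.
\]
\end{thm}

On that route one combines loop equations of high order to get a recursive bound on the moments of a quadratic expression in the Stieltjes transform. One then closes the bound using the stability of the quadratic equation, and finally passes from Stieltjes transforms back to measures. Almost sure convergence on the scale $n^{-2/3+\epsilon}$ requires $q$ of order $1/\epsilon$. The proof below estimates a single expectation, and there is no equation to solve or stabilize. Theorem \ref{thm:bmp} is sharper at a fixed point $z$, since it loses no logarithm. That precision is not needed for Wong's theorem.

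Our argument joins two existing ideas. The first is that the weighted Lagrange polynomials of a log-gas have $L^\beta$ norms that can be bounded by integrating out one particle. Ameur \cite[Lemma 2]{A} expressed this as an exact identity for the planar gas, crediting an earlier use of such bounds to Carroll, Marzo, Massaneda and Ortega-Cerd\`a \cite{CMMO}. In \cite{A2} he combined it with the maximum principle to confine the gas near its droplet. Ameur, Marceca and Romero \cite{AMR} brought the method to the Gaussian $\beta$-ensemble. They obtain separation of the eigenvalues at fixed $\beta$, and equidistribution when $\beta$ grows at least like $\log n$; for the edge law at fixed $\beta$ they refer to \cite{W}. Proposition \ref{prop:prob} below is a variant of these Lagrange polynomial bounds.

The second idea is that an upper bound on a polynomial, together with a lower bound on its derivative at the zeros, forces the zeros to be very evenly distributed. It goes back to Erd\H{o}s \cite{E}. The following form is due to Blatt \cite{B} and was sharpened by Totik \cite{T}; see also \cite{AB}.

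\begin{thm}[Blatt]
Let $P$ be monic of degree $n\geq2$, with all its zeros simple and in $[-1,1]$, and let $A\geq n$. Suppose that $|P|\leq A2^{-n}$ on $[-1,1]$ and that $|P'|\geq A^{-1}2^{-n}$ at every zero. Then the number of zeros in any interval differs from $n$ times its arcsine measure by $O(\log A\,\log n)$.
\end{thm}

Proposition \ref{prop:det} is our substitute for this theorem. As in that literature, the two hypotheses are turned into a two-sided bound on a logarithmic potential. We do this by spreading each zero over a short \emph{vertical} segment. Moving vertically only increases the distance to the other zeros, so we need no information on the gaps or on the location of the extreme eigenvalues.

For Coulomb gases in dimension two and higher, related uses of the maximum principle and of one-particle conditioning appear in the work of Thoma \cite{Th} and of Cohen and Hern\'andez \cite{CH}. We do not know of an earlier proof of a local semicircle law at fixed $\beta$ along the present lines.

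\section{Potential-theoretic considerations}\label{sec:proof}

We begin with three textbook facts; see \cite{AGZ} for the Stieltjes transform of $\rho$ and \cite{R} for the potential theory.

\medskip
1) \emph{The potential of the semicircle law.} The function
\[
U(z)=\int\log|z-x|\,\rho(x)\,dx
\]
is continuous and subharmonic on $\mathbb{C}$, harmonic off $[-1,1]$, and equal to $\log|z|+o(1)$ at infinity. Off $[-1,1]$ we have
\[
U_x-iU_y=\int\frac{\rho(s)\,ds}{z-s}=2\big(z-\sqrt{z^2-1}\big),
\]
with the branch for which $|z-\sqrt{z^2-1}|<1$. Hence
\begin{equation}\label{eqn:lip}
|U(z)-U(w)|\leq2|z-w|\qquad(z,w\in\mathbb{C}).
\end{equation}
Taking real parts on the real axis gives $U'(x)=2x$ on $[-1,1]$ and $U'(x)=2x-2\sqrt{x^2-1}$ for $x>1$. So the even function $\zeta(x)=x^2-U(x)+U(0)$ satisfies
\begin{equation}\label{eqn:zeta}
\zeta(x)=0\quad\text{for }|x|\leq1,\qquad \zeta(x)\geq(|x|-1)^2\quad\text{for }|x|>1.
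\end{equation}

2) \emph{The maximum principle.} Let $K\subset\mathbb{C}$ be compact and nonempty. Let $h:\mathbb{C}\to[-\infty,\infty)$ be continuous, subharmonic off $K$, and harmonic and bounded near infinity. Then $h\leq\max_Kh$ everywhere. This is the usual principle on the Riemann sphere, the singularity at infinity being removable.

\medskip
3) \emph{Green's formula.} If $F\in C_c^2(\mathbb{C})$ and $dA$ is area measure, then $\int\Delta F\,dA=0$ and
\[
F(w)=\frac1{2\pi}\int\log|z-w|\,\Delta F(z)\,dA(z)\qquad(w\in\mathbb{C}).
\]

The eigenvalues are almost surely distinct, and we assume this from now on. Put
\[
p(z)=\prod_{k=1}^n(z-x_k),\qquad u(z)=\log|p(z)|-nU(z).
\]
Thus $u$ is the potential of the signed measure $\sum_k\delta_{x_k}-n\rho\,dx$ that we wish to estimate. Define
\[
M=\max_{[-1,1]}u,\qquad m_j=\log|p'(x_j)|-nU(x_j),\qquad m=\min_j m_j .
\]
The number $m_j$ is the value of $u$ at $x_j$ once the contribution of $x_j$ itself is removed. We shall show that $M-m$ is unlikely to exceed a multiple of $\log n$, and that an averaged version of $u$ always lies between $m-\log n-4$ and $M$.

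The function $u$ is subharmonic off $[-1,1]$. Near infinity it is harmonic and tends to $0$. The maximum principle therefore gives
\begin{equation}\label{eqn:upper}
u\leq M\quad\text{on }\mathbb{C}.
\end{equation}
A standard consequence is that the peak of $u$ cannot be too narrow.

\begin{lem}\label{lem:peak}
$\displaystyle e^{\beta M}\leq20\,e^\beta n\int_{-1}^1e^{\beta u(x)}\,dx$.
\end{lem}

\begin{proof}
Choose $a\in[-1,1]$ with $u(a)=M$, and let $g(w)=p(a+w/n)/p(a)$. By (\ref{eqn:lip}),
\[
\log|g(w)|\leq u(a+w/n)-M+2|w|.
\]
By (\ref{eqn:upper}) it follows that $|g|\leq e^2<9$ on the unit disc. Since $g(0)=1$, Schwarz's lemma gives $|g(w)-1|\leq10|w|$ there. For $|w|\leq1/20$ we thus have $|g(w)|\geq1/2$, and the displayed inequality yields
\[
u(a+w/n)\geq M-\log2-\tfrac1{10}>M-1.
\]
So $u>M-1$ on a subinterval of $[-1,1]$ of length $1/(20n)$.
\end{proof}

The next proposition is the only place where the law of the eigenvalues enters.

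\begin{prop}\label{prop:prob}
$\mathbb{E}\,e^{\beta(M-m)}\leq C_\beta n^2$, where $C_\beta$ depends only on $\beta$.
\end{prop}

\begin{proof}
Fix $j$ and condition on $(x_k)_{k\neq j}$. Let
\[
H(x)=e^{-\beta nU(x)}\prod_{k\neq j}|x-x_k|^\beta .
\]
By (\ref{eqn:beta}), the conditional density of $x_j$ is proportional to $e^{-\beta nx^2}\prod_{k\neq j}|x-x_k|^\beta$. It therefore equals $He^{-\beta n\zeta}/Z$, where $Z=\int_{\mathbb{R}}He^{-\beta n\zeta}\,dx$. We have $e^{\beta m_j}=H(x_j)$. Also, because $\zeta$ vanishes on $[-1,1]$,
\[
\int_{-1}^1e^{\beta u(x)}\,dx=\int_{-1}^1|x-x_j|^\beta H(x)\,dx\leq(1+|x_j|)^\beta Z .
\]
When we integrate over $x_j$, both $H$ and $Z$ cancel:
\begin{align*}
\mathbb{E}\bigg[e^{-\beta m_j}\int_{-1}^1e^{\beta u}\,dx\;\bigg|\;(x_k)_{k\neq j}\bigg]
&\leq\int_{\mathbb{R}}\frac{(1+|y|)^\beta Z}{H(y)}\cdot\frac{H(y)e^{-\beta n\zeta(y)}}{Z}\,dy\\
&\leq\int_{\mathbb{R}}(1+|y|)^\beta e^{-\beta\zeta(y)}\,dy .
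\end{align*}
The last integral is finite by (\ref{eqn:zeta}) and depends only on $\beta$. Lemma \ref{lem:peak} now gives $\mathbb{E}\,e^{\beta(M-m_j)}\leq C_\beta n$. Summing over $j$ finishes the proof.
\end{proof}

The function $u$ has no lower bound, since it equals $-\infty$ at the eigenvalues. We remove these singularities by averaging in the vertical direction:
\[
v(z)=\int_0^1u(z+is/n)\,ds .
\]

\begin{prop}\label{prop:det}
For any distinct real numbers $x_1,\dots,x_n$,
\[
m-\log n-4\leq v(z)\leq M\qquad(z\in\mathbb{C}).
\]
\end{prop}

\begin{proof}
The upper bound follows from (\ref{eqn:upper}). For the lower bound, let $K$ be the union of the $n$ segments $[x_j-i/n,\,x_j]$, and write
\[
-v(z)=n\int_0^1U(z+is/n)\,ds-\sum_{k=1}^n\int_0^1\log|z-x_k+is/n|\,ds .
\]
The first term is continuous and subharmonic. Each integral in the sum is the potential of a uniform measure on one of the segments, so it is continuous on $\mathbb{C}$ and harmonic off $K$. Near infinity $v$ is harmonic and tends to $0$. By the maximum principle for $-v$, it is enough to prove the lower bound on $K$.

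For real $y$ we have $|x_j+iy-x_k|\geq|x_j-x_k|$. Together with (\ref{eqn:lip}), this gives
\[
u(x_j+iy)\geq\log|y|+m_j-2n|y| .
\]
A point of $K$ has the form $z=x_j-i\sigma/n$ with $0\leq\sigma\leq1$. Taking $y=(s-\sigma)/n$ and integrating in $s$, we get
\[
v(z)\geq m_j-\log n-2+\int_0^1\log|s-\sigma|\,ds .
\]
The last integral is at least $\int_{-1}^1\log|s|\,ds=-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Fix $\chi\in C_c^\infty(\mathbb{R})$ with $\chi=1$ on $[-1,1]$. Given $f$, $b$ and $r\geq1/n$, let $D$ be the difference inside the absolute value in (\ref{eqn:stat}), and let
\[
F(x+iy)=f\Big(\frac{x-b}{r}\Big)\chi\Big(\frac yr\Big).
\]
For real $x$ and $0\leq s\leq1$ we have $F(x-is/n)=f((x-b)/r)$. Green's formula therefore gives, for each such $s$,
\begin{align*}
D&=\sum_{k=1}^nF(x_k-is/n)-n\int F(x-is/n)\rho(x)\,dx\\
&=\frac1{2\pi}\int u(z+is/n)\,\Delta F(z)\,dA(z).
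\end{align*}
Average over $s$ and use $\int\Delta F\,dA=0$. (Fubini's theorem applies because the logarithm is locally integrable.) By Proposition \ref{prop:det},
\[
|D|=\frac1{2\pi}\bigg|\int(v-M)\,\Delta F\,dA\bigg|\leq\frac{M-m+\log n+4}{2\pi}\int|\Delta F|\,dA .
\]
The last integral is invariant under translations and dilations of the plane, so it is at most $\|f''\|_1\|\chi\|_1+\|f\|_1\|\chi''\|_1$. Finally, Proposition \ref{prop:prob} and Markov's inequality show that
\[
\beta(M-m)\leq\log(C_\beta n^2)+t
\]
with probability at least $1-e^{-t}$. This event does not depend on $f$, $b$ or $r$, and (\ref{eqn:stat}) holds on it.
\end{proof}

\section{Conclusion}

The local semicircle law at the edge reduces to a bound on the single random variable $M-m$, and that bound comes from the conditional law of one eigenvalue. Polynomial losses in Proposition \ref{prop:prob} are harmless, since only their logarithm reaches the final estimate.

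The Gaussian weight played a small part. Suppose that $x^2$ is replaced by a continuous function $V$, and $\rho$ by a probability density supported on a finite union $\Sigma$ of compact intervals. Assume that its potential $U$ is Lipschitz, and that for some constant $c$ the function $\zeta=V-U-c$ is nonnegative, vanishes on $\Sigma$ and makes $(1+|x|)^\beta e^{-\beta\zeta}$ integrable. Then the proof of Theorem \ref{thm:stat} goes through with $\Sigma$ in place of $[-1,1]$ and different constants.

\section{Appendix}

It remains to rescale Theorem \ref{thm:stat} at the edge.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t=2\log n$ in Theorem \ref{thm:stat}. The exceptional probabilities $n^{-2}$ are summable. So, under any coupling, with probability $1$ the estimate (\ref{eqn:stat}) holds for all large $n$ and all $f$, $b$ and $r\geq1/n$. We work on this event.

Let $f\in C_c^2(\mathbb{R})$. Apply (\ref{eqn:stat}) to $\theta\mapsto f(-\theta)$ with $b=1$ and $r=r_n$, which exceeds $1/n$ for large $n$. Substituting $x=1-r_n\theta$ and dividing by $nr_n^{3/2}$, we find
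\[
\bigg|\int f\,d\mu_n-\frac2\pi\int_0^{2/r_n}f(\theta)\sqrt{\theta(2-r_n\theta)}\,d\theta\bigg|
\leq\frac{3C\log n}{nr_n^{3/2}}\big(\|f\|_1+\|f''\|_1\big).
\]
The right side tends to $0$. Since $r_n\to0$, dominated convergence then shows that $\int f\,d\mu_n\to\int f\,d\mu$.

Now let $g$ be bounded and continuous on a bounded interval $I$. As $\mu$ has a locally bounded density, $g\mathbf{1}_I$ lies between two functions in $C_c^2(\mathbb{R})$ whose $\mu$-integrals are as close as we like. Hence $\int_Ig\,d\mu_n\to\int_Ig\,d\mu$, for all $I$ and $g$ on the same event. This is weak convergence on every bounded interval, and it includes vague convergence. Convergence in probability follows from almost sure convergence.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} Ameur, Y.: Repulsion in low temperature $\beta$-ensembles, \emph{Comm. Math. Phys.} \textbf{359}, 1079--1089 (2018), arXiv:1701.04796
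\bibitem{A2} Ameur, Y.: A localization theorem for the planar Coulomb gas in an external field, \emph{Electron. J. Probab.} \textbf{26} (2021), arXiv:1907.00923
\bibitem{AMR} Ameur, Y., Marceca, F. and Romero, J.L.: Gaussian beta ensembles: the perfect freezing transition and its characterization in terms of Beurling--Landau densities, arXiv:2205.15054
\bibitem{AGZ} Anderson, G.W., Guionnet, A. and Zeitouni, O.: An Introduction to Random Matrices, \emph{Cambridge Univ. Press} (2010)
\bibitem{AB} Andrievskii, V.V. and Blatt, H.-P.: Discrepancy of Signed Measures and Polynomial Approximation, \emph{Springer} (2002)
\bibitem{B} Blatt, H.-P.: On the distribution of simple zeros of polynomials, \emph{J. Approx. Theory} \textbf{69}, 250--268 (1992)
\bibitem{BEY} Bourgade, P., Erd\H{o}s, L. and Yau, H.-T.: Edge universality of beta ensembles, \emph{Comm. Math. Phys.} \textbf{332}, 261--353 (2014), arXiv:1306.5728
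\bibitem{BMP} Bourgade, P., Mody, K. and Pain, M.: Optimal local law and central limit theorem for $\beta$-ensembles, \emph{Comm. Math. Phys.} \textbf{390}, 1017--1079 (2022), arXiv:2103.06841
\bibitem{CMMO} Carroll, T., Marzo, J., Massaneda, X. and Ortega-Cerd\`a, J.: Equidistribution and $\beta$-ensembles, \emph{Ann. Fac. Sci. Toulouse Math.} \textbf{27}, 377--387 (2018)
\bibitem{CH} Cohen, A. and Hern\'andez, F.: A simple bound on fluctuations in the 3D Coulomb gas, arXiv:2510.27129
\bibitem{DE} Dumitriu, I. and Edelman, A.: Matrix models for beta ensembles, \emph{J. Math. Phys.} \textbf{43}, 5830--5847 (2002)
\bibitem{E} Erd\H{o}s, P.: On the uniform distribution of the roots of certain polynomials, \emph{Ann. of Math.} \textbf{43}, 59--64 (1942)
\bibitem{R} Ransford, T.: Potential Theory in the Complex Plane, \emph{Cambridge Univ. Press} (1995)
\bibitem{SS} Sinai, Ya.G. and Soshnikov, A.B.: A refinement of Wigner's semicircle law in a neighborhood of the spectrum edge for random symmetric matrices, \emph{Funct. Anal. Appl.} \textbf{32}, 114--131 (1998)
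\bibitem{Th} Thoma, E.: A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits, arXiv:2501.02733
\bibitem{T} Totik, V.: Distribution of simple zeros of polynomials, \emph{Acta Math.} \textbf{170}, 1--28 (1993)
\bibitem{W} Wong, P.: Local semicircle law at the spectral edge for Gaussian $\beta$-ensembles, arXiv:1111.1351 (2011)
\end{thebibliography}
\end{document}
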